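\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem,microtype}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cL}{\mathcal L}
\newcommand{\gfour}{g_4^{\mathrm{top}}}
\newcommand{\galg}{g_{\mathrm{alg}}}
\newcommand{\gZ}{g_{\Z}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}

\title{Algebraic Genus and the $\Z$-Slice Genus of Links}
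\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    We prove that the $\Z$-slice genus of every oriented link equals its algebraic genus. The proof extends Trotter's description of S-equivalence from knots to links.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}
Let $L\subset S^3=\partial B^4$ be an oriented link with $r\ge1$ components. A \textit{$\Z$-surface} for $L$ is a compact, connected, oriented, locally flat, properly embedded surface $F\subset B^4$ with $\partial F=L$ and $\pi_1(B^4\setminus F)\cong\Z$. A connected Seifert surface pushed into $B^4$ is an example. The \textit{$\Z$-slice genus} $\gZ(L)$ is the least genus of a $\Z$-surface for $L$. Freedman's theorem \cite[Theorem 11.7B]{FQ} says that a knot has $\Z$-slice genus zero exactly when its Alexander polynomial is one.

Feller-Lewark \cite{FL18} turned Freedman's theorem into a bound that depends only on Seifert forms. If $\Sigma$ is a connected Seifert surface for $L$, a subgroup $I\le H_1(\Sigma;\Z)$ is \textit{Alexander-trivial} if the matrix $B$ of the Seifert form on $I$ has $\det(tB-B^T)$ equal to a unit of $\Lambda=\Z[t,t^{-1}]$. The \textit{algebraic genus} $\galg(L)$ is the minimum of $g(\Sigma)-\frac12\rk I$ over all such pairs $(\Sigma,I)$. They showed \cite[Theorem 1]{FL18} that every link satisfies
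\begin{equation}\label{eq:known-bounds}
    \gfour(L)\le\gZ(L)\le\galg(L),
\end{equation}
where $\gfour$ is the topological slice genus. They later proved that $\gZ=\galg$ for knots \cite{FL24}, using the Blanchfield pairing and the work of Borodzik-Friedl \cite{BF14}. Feller-Park-Powell \cite{FPP} treated boundary links. For general links the equality has remained open. Feller-Miller-Pinz\'on-Caicedo record the problem in \cite[Section 1]{FMP22}, where it prevents their satellite inequality for $\gZ$ from extending to patterns with several components. The proof for knots uses that the Alexander module is torsion and that $t-1$ acts invertibly on it, and both properties can fail for links.

We prove the equality for all links. Our starting point is a Schur-complement calculation that Shen \cite{Shen} used to construct spheres in knot traces. We apply it in the opposite direction, to pass from a given surface in $B^4$ to an Alexander-trivial subgroup.

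Seifert surfaces are always connected, and band moves respect orientations. We define $\Z$-surfaces in the same way in other simply connected $4$-manifolds with boundary $S^3$. For a matrix $E$ over $\Lambda$, let $E^*$ be its transpose with $t$ replaced by $t^{-1}$. A square matrix is \textit{admissible} if $E=-tE^*$, and \textit{unimodular} if its determinant is a unit. For example,
\[
    E_V=tV-V^T
\]
is admissible for every square integer matrix $V$. Two admissible matrices $E,E'$ are \textit{stably congruent}, written $E\approx E'$, if $P^*(E\oplus U)P=E'\oplus U'$ for some invertible matrix $P$ over $\Lambda$ and some unimodular admissible matrices $U,U'$. Empty matrices are allowed.

\begin{theorem}\label{main}
    Let $L$ be an oriented $r$-component link with Seifert matrix $V$, and let $g\in\Z_{\ge0}$. The following are equivalent.
    \begin{enumerate}[label=(\alph*)]
        \item $L$ bounds a $\Z$-surface of genus $g$ in $B^4$.
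        \item $\galg(L)\le g$.
        \item $E_V$ is stably congruent to an admissible matrix of size $2g+r-1$.
        \item Some sequence of $2g+r-1$ band moves turns $L$ into a knot with Alexander polynomial one.
        \item $L$ bounds a planar $\Z$-surface in the connected sum of $B^4$ with $g$ copies of $\CP^2\#\overline{\CP}{}^2$.
        \item Changing $g$ positive and $g$ negative crossings can turn $L$ into a link of algebraic genus zero.
    \end{enumerate}
    In particular, $\gZ(L)=\galg(L)$.
\end{theorem}

The implication from (b) to (a) is \eqref{eq:known-bounds}. The main point is its converse. For $g=0$, the theorem characterizes the links that bound planar $\Z$-surfaces: they are those with a band sum of Alexander polynomial one. It also gives the satellite inequality of \cite{FMP22} for all patterns, as stated in Corollary \ref{satellites}.

We can also describe which equivariant intersection forms occur.

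\begin{theorem}\label{main-forms}
    Let $L$ be an oriented link with Seifert matrix $V$. Up to isometry, the equivariant intersection forms of the exteriors of $\Z$-surfaces for $L$ in $B^4$ are exactly the forms $(t^{-1}-1)E$, where $E$ is admissible and $E\approx E_V$. Each is realized by replacing a subsurface of a Seifert surface for $L$ with a locally flat disk.
\end{theorem}

When $L$ is a knot, the forms that occur were determined by Conway-Powell \cite{CP23} and Conway-Piccirillo-Powell \cite{CPP}. Their surgery-theoretic results concern $4$-manifolds whose boundary has torsion Alexander module. Theorem \ref{main-forms} has no such hypothesis, and its last assertion is what connects the forms to $\galg$.

Both theorems depend on a statement about integer matrices. Consider the matrices
\begin{equation}\label{eq:intro-E}
    tV-V^T+\sum_l(t^{m_l}-1)\bigl(u_lv_l^T+t^{1-m_l}v_lu_l^T\bigr),
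\end{equation}
where $u_l,v_l$ are integer column vectors and $m_l\ge1$. Building on \cite[Section 8]{FMNOPR}, Shen \cite[Theorem 3.2]{Shen} obtains \eqref{eq:intro-E} as a Schur complement in the Alexander matrix of a shaking of a knot. There $V$ is a Seifert matrix of the knot, and every $m_l$ equals the framing. If $V$ is arbitrary and the $m_l$ may vary, then every admissible matrix has the form \eqref{eq:intro-E}. Shen's blocks therefore replace any admissible $n\times n$ matrix by an integer matrix with an Alexander-trivial subgroup of corank $n$. We prove that the S-equivalence class of this integer matrix depends only on the stable congruence class of the original one.

\begin{theorem}\label{main-algebra}
    Two square integer matrices $V$ and $V'$ are S-equivalent if and only if $E_V\approx E_{V'}$.
\end{theorem}

No condition is imposed on $V-V^T$ or on $\det E_V$. For Seifert matrices of knots, this is a form of Trotter's theorem that the Blanchfield pairing determines the S-equivalence class \cite{Trotter}; see also \cite{Levine,Kearton}. Keef \cite{Keef} studied S-equivalence of more general matrices over fields. The general idea of lowering the degree of a polynomial matrix by enlarging it goes back to Higman \cite{Higman}, and Ranicki \cite{Ranicki} used it to compare Seifert and Blanchfield forms of knots. Forms with the symmetry $E=-tE^*$ occur in Matsumoto's work on surgery in codimension two \cite{Matsumoto}.

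\vspace{6pt}
\paragraph{Organization}
Section \ref{sec:forms} collects two lemmas about admissible forms. Section \ref{sec:algebra} constructs linearizations and proves Theorem \ref{main-algebra}. Theorems \ref{main} and \ref{main-forms} are proved in Section \ref{sec:surfaces}. Section \ref{sec:linking} restates the criterion in terms of a linking form and applies it to planar surfaces. Section \ref{sec:scope} shows where that restatement fails and lists some questions.

\section{Admissible forms}\label{sec:forms}
We use without further comment that finitely generated projective $\Lambda$-modules are free \cite{Swan}. An admissible matrix defines a form $E(x,y)=x^*Ey$ on a free $\Lambda$-module $N$, satisfying $E(x,y)=-t\,\overline{E(y,x)}$. In particular, orthogonality is a symmetric relation. Degenerate forms are allowed.

Call a free submodule $I\le N$ \textit{unimodular} if $E|_I$ is unimodular. In that case $N=I\oplus I^\perp$. We transport $E|_{I^\perp}$ to $N/I$ and denote the resulting admissible form by $E/I$. It is a Schur complement: if $E=\begin{psmallmatrix}X&C\\ C'&D\end{psmallmatrix}$ and $I$ is the second summand, then
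\begin{equation}\label{eq:schur}
    E/I=X-CD^{-1}C'.
\end{equation}

\begin{lemma}\label{schur}
    Let $E$ be an admissible form on $N$.
    \begin{enumerate}[label=(\alph*)]
        \item If $I$ is unimodular, then $E\approx E/I$.
        \item Let $I\le I'$ be free submodules with $I$ unimodular. Then $I'$ is unimodular if and only if $I'/I$ is unimodular for $E/I$. In that case $E/I'=(E/I)/(I'/I)$.
        \item Suppose that $x_1,\dots,x_k,y_1,\dots,y_k\in N$ satisfy $E(x_i,x_j)=0$ for all $i,j$, and that the matrix $(E(x_i,y_j))$ is invertible over $\Lambda$. Then these vectors form a basis of a unimodular submodule $I$. If $X$ is the span of the $x_i$, the natural map $X^\perp/X\to N/I$ is an isometry onto $E/I$.
    \end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $N=I\oplus I^\perp$, and part (b) from the orthogonal decomposition $I'=I\oplus(I'\cap I^\perp)$. In (c), the Gram matrix has a zero diagonal block and invertible off-diagonal blocks, so it is invertible. We have $X^\perp\cap I=X$, and hence $X^\perp=X\oplus I^\perp$.
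\end{proof}

The next lemma adapts a familiar argument for complementary sublattices of a unimodular lattice; compare \cite{Wall}.

\begin{lemma}\label{complement}
    Let $U$ be a unimodular admissible form on $N$. Let $P,P'$ be mutually orthogonal direct summands of $N$ with $\rk P+\rk P'=\rk N$. Then $U|_P\approx-U|_{P'}$.
\end{lemma}

\begin{proof}
The submodule $(P')^\perp$ contains $P$ and has the same rank. Since $N/P$ is torsion-free, $(P')^\perp=P$.

Give $N\oplus P'$ the form $U\oplus(-U|_{P'})$, which is stably congruent to $-U|_{P'}$. Let $p_1,\dots,p_k$ be a basis of $P'$. Since $P'$ is a summand and $U$ is unimodular, there are $q_j\in N$ with $U(p_i,q_j)=\delta_{ij}$. The vectors $x_i=(p_i,p_i)$ and $y_i=(q_i,0)$ satisfy the hypothesis of Lemma \ref{schur}(c). A vector $(z,p)$ is orthogonal to their subspace $X=\langle x_1,\dots,x_k\rangle$ exactly when $z-p\in(P')^\perp=P$. Thus $X^\perp=X\oplus(P\oplus0)$, and the form on $X^\perp/X$ is $U|_P$. Now apply Lemma \ref{schur}(a).
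\end{proof}

\section{Linearizations and S-equivalence}\label{sec:algebra}
An \textit{integer form} is an arbitrary bilinear form $\theta$ on a finitely generated free abelian group $H$. It defines the admissible form $E_\theta=t\theta-\theta^T$ on $\Lambda\otimes H$. A subgroup $I\le H$ is Alexander-trivial when $\Lambda\otimes I$ is unimodular, and we then abbreviate $E_\theta/(\Lambda\otimes I)$ to $E_\theta/I$. Setting $t=1$ shows that $\theta-\theta^T$ is unimodular on $I$. Hence $I$ is a direct summand of even rank.

\subsection{Enlargements}
An integer form $\theta'$ on $H\oplus\langle x,y\rangle$ is an \textit{enlargement} of $\theta$ if $\theta'|_H=\theta$ and either
\begin{equation}\label{eq:enlargement}
    \theta'(\,\cdot\,,x)=0,\qquad\theta'(x,H)=0,\qquad\theta'(x,y)=1,
\end{equation}
or the same conditions hold for the transpose of $\theta'$. In case \eqref{eq:enlargement}, adding multiples of $x$ to the other basis vectors arranges $\theta'(H,y)=0$ and $\theta'(y,y)=0$ without changing the remaining entries. Up to isometry, an enlargement is therefore determined by its type and by a linear functional on $H$, namely $\theta'(y,\cdot\,)$ in case \eqref{eq:enlargement}. So this is the usual notion of elementary enlargement. \textit{S-equivalence} is the equivalence relation generated by isometries and enlargements.

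\begin{lemma}\label{enlargement}
    Enlargements have the following properties.
    \begin{enumerate}[label=(\alph*)]
        \item The subgroup $\langle x,y\rangle$ is Alexander-trivial, and $E_{\theta'}/\langle x,y\rangle=E_\theta$.
        \item S-equivalent forms have isometric iterated enlargements.
        \item Every enlargement of a Seifert form of a link $L$ is isometric to a Seifert form of $L$.
    \end{enumerate}
\end{lemma}

\begin{proof}
With respect to $E_{\theta'}$, the vector $x$ is orthogonal to itself and to $H$, and its pairing with $y$ is a unit. Lemma \ref{schur}(c) gives (a).

Two enlargements of the same form have a common enlargement, obtained by adjoining both pairs of new vectors and declaring all pairings between the two pairs to be zero. Applying this repeatedly to a chain of enlargements and their inverses proves (b).

For (c), add a tube to the Seifert surface $\Sigma$ along an arc that leaves $\Sigma$ and returns on the same side at a nearby point. Let $x$ be a meridian of the tube and $y$ a curve running once over it. The new Seifert form is an enlargement. Its type is determined by the chosen side, and its functional is linking number with $y$. By Alexander duality, every functional on $H_1(\Sigma;\Z)$ arises from some arc.
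\end{proof}

\subsection{Linearizations from shaking blocks}
A \textit{linearization} of an admissible $n\times n$ matrix $E$ is an integer form $\theta$ on $\Z^n\oplus I$ such that $I$ is Alexander-trivial and $E_\theta/I=E$. Since $E_\theta/I$ is a form on the quotient, it is unchanged when elements of $I$ are added to the basis vectors of $\Z^n$. The matrix $V$ is a linearization of $E_V$, with $I=0$.

Let $\theta_j$ on $\Z^n\oplus I_j$ be a linearization of $E_j$, for $j=1,2$. Define $\theta_1\boxplus\theta_2$ on $\Z^n\oplus I_1\oplus I_2$ to be the sum of the pullbacks of $\theta_1$ and $\theta_2$ under the two projections. Its restriction to $I_1\oplus I_2$ is block diagonal, so \eqref{eq:schur} shows that it linearizes $E_1+E_2$. This operation is commutative and associative up to reordering summands. Also, $-\theta_1$ linearizes $-E_1$.

\begin{proposition}\label{existence}
    Every admissible matrix has the form \eqref{eq:intro-E} and has a linearization.
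\end{proposition}

\begin{proof}
For $m\ge2$ and $u,v\in\Z^n$, put
\[
    T_m(u,v)=(t^m-1)\bigl(uv^T+t^{1-m}vu^T\bigr)
    =t^muv^T+t\,vu^T-uv^T-t^{1-m}vu^T.
\]
Write an admissible $n\times n$ matrix as $E=\sum_kC_kt^k$. Admissibility means that $C_{1-k}=-C_k^T$ for all $k$. For each $m\ge2$, express $C_m$ as a sum of matrices $uv^T$, and subtract the corresponding matrices $T_m(u,v)$ from $E$. The remainder is admissible and has terms only in degrees zero and one, so it equals $E_V$ for an integer matrix $V$. This proves the first assertion.

Using $\boxplus$, it remains to linearize $T_m(u,v)$. We use the block from \cite[Theorem 3.2]{Shen} and repeat the calculation in our notation. Take basis vectors $\alpha_i,\beta_i$ indexed by $\Z/m\Z$, with
\[
    \theta(\alpha_i,\beta_i)=\theta(\beta_i,\alpha_{i+1})=1
\]
and all other pairings zero. The nonzero entries of $E_\theta$ are given by
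\[
    E_\theta(\alpha_i,\beta_j)=t\delta_{ij}-\delta_{i,j+1},\qquad
    E_\theta(\beta_j,\alpha_i)=t\delta_{i,j+1}-\delta_{ij}.
\]
Let $I$ be spanned by the $\alpha_i,\beta_i$ with $0\le i\le m-2$. On $I$ these two blocks are triangular with unit diagonal entries, so $I$ is Alexander-trivial. The vectors
\[
    a=\sum_{i=0}^{m-1}t^{m-1-i}\alpha_i,\qquad
    b=\beta_{m-1}+\sum_{j=0}^{m-2}t^{-j-1}\beta_j
\]
are orthogonal to $I$, and modulo $\Lambda\otimes I$ they equal $\alpha_{m-1}$ and $\beta_{m-1}$. Their pairings are
\[
    E_\theta(a,a)=E_\theta(b,b)=0,\qquad E_\theta(a,b)=t-t^{1-m},\qquad E_\theta(b,a)=t^m-1.
\]
Pull $\theta$ back to $\Z^n\oplus I$ along the map
\[
    (z,w)\longmapsto(v^Tz)\alpha_{m-1}+(u^Tz)\beta_{m-1}+w.
\]
By \eqref{eq:schur}, the Schur complement is pulled back as well. It equals $(t-t^{1-m})vu^T+(t^m-1)uv^T=T_m(u,v)$.
\end{proof}

\subsection{Uniqueness of linearizations}

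\begin{proposition}\label{uniqueness}
    Any two linearizations of an admissible matrix are S-equivalent.
\end{proposition}

\begin{proof}
Let $\zeta$ be a linearization of the $n\times n$ zero matrix, defined on $\Z^n\oplus I$, and let $\theta$ be a linearization of any admissible $n\times n$ matrix. We first show that $\theta\boxplus\zeta$ is S-equivalent to $\theta$, by induction on $k=\rk I$. If $k=0$, then $E_\zeta=0$, so $\zeta=0$ and there is nothing to prove.

Suppose that $k>0$. Let $Z$ be the matrix of $\zeta$, and let $B$ be its $I$-block. Since $E_\zeta/I=0$, the matrix $tZ-Z^T$ has rank $k$ over $\Q(t)$. Setting $t=0$ in its minors gives $\rk Z\le k$. The polynomial $p(t)=\det(tB-B^T)$ is a monomial and satisfies $p(t)=t^kp(t^{-1})$. Hence $p(t)=\pm t^{k/2}$, and $\det B=0$.

If the $k$ columns of $Z$ indexed by $I$ are independent, they span the column space of $Z$ over $\Q$. The rows indexed by $I$ then have rank $\rk B<k$. Thus either these columns or these rows are dependent. We obtain a primitive vector $x\in I$ for which $\zeta(\,\cdot\,,x)$ or $\zeta(x,\cdot\,)$ vanishes on all of $\Z^n\oplus I$. The two cases are symmetric, so assume the first.

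Since $\zeta-\zeta^T$ is unimodular on $I$, there is $y\in I$ with $\zeta(x,y)=1$. The kernel of $\zeta(x,\cdot\,)$ on $I$ contains $x$, so we may write it as $I'\oplus\langle x\rangle$. Then $I=I'\oplus\langle x,y\rangle$. Replace each basis vector $e_i$ of $\Z^n$ by $e_i-\zeta(x,e_i)y$. After this change, $\zeta$ is an enlargement of its restriction $\zeta'$ to $\Z^n\oplus I'$. By Lemmas \ref{enlargement}(a) and \ref{schur}(b), the form $\zeta'$ is again a linearization of zero. The pullback of $\theta$ in $\theta\boxplus\zeta$ vanishes whenever either argument lies in $I$, so the same change of basis does not affect it. Hence $\theta\boxplus\zeta$ is isometric to an enlargement of $\theta\boxplus\zeta'$, which completes the induction.

Now let $\theta_1$ and $\theta_2$ linearize the same matrix. Both $(-\theta_2)\boxplus\theta_2$ and $\theta_1\boxplus(-\theta_2)$ linearize zero. The form $\theta_1\boxplus(-\theta_2)\boxplus\theta_2$ is therefore S-equivalent to $\theta_1$ and to $\theta_2$.
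\end{proof}

We write $s(E)$ for the S-equivalence class of the linearizations of $E$.

\subsection{Changes of basis over $\Lambda$}

\begin{proposition}\label{invariance}
    If $E\approx E'$, then $s(E)=s(E')$.
\end{proposition}

\begin{proof}
Let $U$ be unimodular and admissible. In a linearization of $E\oplus U$, adjoin to $I$ the basis vectors that index $U$. By Lemma \ref{schur}(b), the same integer form is now a linearization of $E$. Thus $s(E\oplus U)=s(E)$.

Let $G_n$ be the set of $P\in GL_n(\Lambda)$ such that $s(P^*EP)=s(E)$ for every admissible $n\times n$ matrix $E$. This is a subgroup. It contains $GL_n(\Z)$, since an integral change of basis can be made directly in a linearization.

We claim that $G_n$ contains $P_0=\diag(t^{-1},1,\dots,1)$. Let $\theta$ on $\langle e_1,\dots,e_n\rangle\oplus I$ linearize $E$. Define an enlargement $\theta'$ by
\[
    \theta'(x,y)=\theta'(y,e_1)=1,
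\]
with all other new matrix entries zero. Then $E_{\theta'}(y,e_1)=t$ and $E_{\theta'}(y,x)=-1$, while $y$ is orthogonal to itself, to $e_2,\dots,e_n$, and to $I$. By Lemma \ref{schur}(c), the subgroup $\langle y,e_1\rangle$ is Alexander-trivial. The matrix of $E_{\theta'}/\langle y,e_1\rangle$, in the basis consisting of $x,e_2,\dots,e_n$ and a basis of $I$, is the Gram matrix of
\[
    x+t^{-1}e_1,\ e_2,\ \dots,\ e_n
\]
and that basis of $I$. The vector $x$ pairs nontrivially only with $y$, so it may be omitted from the first of these vectors without changing the Gram matrix. Taking the further Schur complement by $I$ gives $P_0^*EP_0$. Hence $\theta'$, with the decomposition
\[
    \langle x,e_2,\dots,e_n\rangle\oplus\bigl(\langle y,e_1\rangle\oplus I\bigr),
\]
is a linearization of $P_0^*EP_0$. Since $\theta'$ is an enlargement of $\theta$, the claim follows.

Conjugating $P_0$ by permutation matrices shows that $G_n$ contains all invertible diagonal matrices. Conjugating integral elementary matrices by these and taking products shows that it contains all elementary matrices over $\Lambda$. Bass-Heller-Swan \cite{BHS} proved that $K_1(\Lambda)=\{\pm t^j\}$. Thus, for every $P\in GL_n(\Lambda)$, there is a $k$ such that $P\oplus\mathrm{Id}_{2k}$ is a product of elementary and diagonal matrices. Let $U$ be the sum of $k$ copies of $\begin{psmallmatrix}0&t\\-1&0\end{psmallmatrix}$. Then
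\[
    s(P^*EP)=s(P^*EP\oplus U)=s(E\oplus U)=s(E).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-algebra}]
If $V$ and $V'$ are S-equivalent, then $E_V\approx E_{V'}$ by Lemmas \ref{enlargement}(a) and \ref{schur}(a). The converse follows from Proposition \ref{invariance}, because $s(E_V)$ is the class of $V$.
\end{proof}

\begin{corollary}\label{seifert-realization}
    Let $V$ be a Seifert matrix for $L$, and let $E\approx E_V$ be admissible of size $n$. Then $L$ has a Seifert surface whose Seifert form $\theta$ has an Alexander-trivial subgroup $I$ of corank $n$ with $E_\theta/I\cong E$.
\end{corollary}

\begin{proof}
By Propositions \ref{existence} and \ref{invariance}, the matrix $E$ has a linearization that is S-equivalent to $V$. Take a common iterated enlargement, using Lemma \ref{enlargement}(b). It is a Seifert form of $L$ by Lemma \ref{enlargement}(c). After all the new vectors are adjoined to $I$, it is still a linearization of $E$, by Lemmas \ref{enlargement}(a) and \ref{schur}(b).
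\end{proof}

\section{Surfaces and their intersection forms}\label{sec:surfaces}
Let $Y$ be a compact, oriented, simply connected topological $4$-manifold with boundary $S^3$, signature zero, and second Betti number $2c$. Fix a rank-$c$ direct summand $\cL\le H_2(Y;\Z)$ on which the intersection form vanishes. Only condition (e) of Theorem \ref{main} requires this generality. Otherwise $Y=B^4$ and $\cL=0$.

\subsection{The admissible form of a surface}
Let $F\subset Y$ be a $\Z$-surface for $L$. It has a normal disk bundle \cite[Section 9.3]{FQ}, and we denote its exterior by $W$. Then $\partial W=X_L\cup D$, where $X_L$ is the link exterior and $D\cong F\times S^1$. In the exact sequence
\[
    H_2(W;\Z)\longrightarrow H_2(Y;\Z)\longrightarrow H_2(Y,W;\Z)\longrightarrow H_1(W;\Z)\longrightarrow0,
\]
the last two groups are infinite cyclic. So a meridian generates $\pi_1(W)$, the surface $F$ is null-homologous relative to the boundary, and the first map is onto.

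From now on, homology has coefficients in $\Lambda$ unless indicated otherwise. Thus $H_1(W)=0$. Let $\lambda$ be the Hermitian intersection form on $H_2(W)$, conjugate-linear in the first variable. The Wang sequence shows that $H_2(W)\to H_2(W;\Z)$ is onto. We therefore have a surjection
\[
    q\colon H_2(W)\longrightarrow H_2(Y;\Z)/\cL\cong\Z^c,
\]
and we set $N_F=\ker q$. For $Y=B^4$, this is all of $H_2(W)$.

We will repeatedly use the following observation. If $\Lambda^n\to\Z^k$ is a surjection and $t$ acts trivially on the target, then after an integral change of basis its kernel is
\begin{equation}\label{eq:kernel}
    (t-1)\Lambda^k\oplus\Lambda^{n-k}.
\end{equation}
In particular, the kernel is free of rank $n$, and its inclusion has determinant $(t-1)^k$ up to a unit.

\begin{lemma}\label{surface-form}
    Put $n=b_1(F)+2c$.
    \begin{enumerate}[label=(\alph*)]
        \item For $A\in\{D,X_L\}$, the homology $H_*(W,A)$ is concentrated in degree two, where it is free of rank $n$.
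        \item The module $N_F$ is free of rank $n$, and $\lambda|_{N_F}=(t^{-1}-1)E_F$ for an admissible form $E_F$.
        \item If $L$ is the unknot, then $E_F$ is unimodular.
    \end{enumerate}
\end{lemma}

\begin{proof}
For either choice of $A$, its preimage in the universal cover of $W$ is connected. Hence $H_0(W,A)=H_1(W,A)=0$. The chain complex of $(W,A)$ is equivalent to a finite free complex, so its homology and cohomology with coefficients in any $\Lambda$-module vanish in degrees at most one. Poincar\'e-Lefschetz duality exchanges the two choices of $A$ and gives the same vanishing in degrees at least three. The complex is therefore equivalent to a finitely generated projective module in degree two. Its rank is $\chi(W,A)=\chi(Y)-\chi(F)=n$. This proves (a), and shows that the duality pairing between $H_2(W,D)$ and $H_2(W,X_L)$ is perfect.

The induced cover of $D$ is $F\times\mathbb R$, so $H_*(D)=H_*(F;\Z)$ with trivial action of $t$. We obtain an exact sequence
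\[
    0\longrightarrow H_2(W)\overset{i}{\longrightarrow}H_2(W,D)\longrightarrow H_1(F;\Z)\longrightarrow0.
\]
By \eqref{eq:kernel}, first $H_2(W)$ and then $N_F$ are free of rank $n$. At $t=1$, the form $\lambda$ gives ordinary intersection numbers in $Y$, which vanish on $\cL$. Thus $\lambda|_{N_F}=(t^{-1}-1)E_F$ for a $\Lambda$-valued form $E_F$. The identity $\lambda=\lambda^*$ becomes $E_F=-tE_F^*$, proving (b).

If $L$ is the unknot, then $H_1(X_L)=0$. The map $H_2(W)\to H_2(W,X_L)$ is then a surjection between free modules of equal rank, and hence an isomorphism. The form $\lambda$ is obtained from the perfect pairing above by composing with this map and with $i$. Its determinant is therefore $(t-1)^{b_1(F)}$ up to a unit. Restriction to $N_F$ multiplies the determinant by $(t-1)^{2c}$ up to a unit. Dividing by $(t^{-1}-1)^n$ leaves a unit, which proves (c).
\end{proof}

We recall the form of a pushed-in Seifert surface $\Sigma$. Choose a smooth function $h\colon\Sigma\to(0,1]$ with $h^{-1}(1)=L$ and with no critical points on $L$. Set
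\[
    F_\Sigma=\{h(p)p\mid p\in\Sigma\}\subset B^4,\qquad
    T=\{sp\mid p\in\Sigma,\ h(p)\le s\le1\}.
\]
The set $B^4\setminus T$ is star-shaped, and $T\setminus F_\Sigma$ is homotopy equivalent to $\Sigma$. Hence the exterior $W_\Sigma$ has fundamental group $\Z$, and its universal cover is a chain of contractible pieces. The Mayer-Vietoris sequence gives
\begin{equation}\label{eq:pushed-in}
    H_2(W_\Sigma)\cong\Lambda\otimes H_1(\Sigma;\Z).
\end{equation}
The class of a curve on $\Sigma$ is obtained by coning its two push-offs in adjacent pieces. Intersection numbers of such cones are linking numbers, which yields the standard formula
\[
    \lambda=(1-t)V+(1-t^{-1})V^T=(t^{-1}-1)E_V;
\]
see \cite{Ko} and \cite[Section 5]{COT}. We fix the orientation conventions by this formula. Thus $E_{F_\Sigma}=E_V$.

\subsection{From surfaces to Seifert forms}

\begin{proposition}\label{comparison}
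    If $F\subset Y$ is a $\Z$-surface for $L$ and $V$ is a Seifert matrix for $L$, then $E_F\approx E_V$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be a Seifert surface with matrix $V$. Glue $(Y,F)$ to $-(B^4,F_\Sigma)$ along $(S^3,L)$. The resulting closed surface has exterior
\[
    X=W\cup_{X_L}(-W_\Sigma).
\]
The two maps from $\pi_1(X_L)$ to $\Z$ are the same surjection, so $\pi_1(X)\cong\Z$. Remove a small ball centered at an interior point of $F_\Sigma$. This exhibits $X$ as the exterior of a $\Z$-surface $S$ for the unknot in a copy of $Y$, with $b_1(S)=b_1(F)+b_1(\Sigma)$. By Lemma \ref{surface-form}, the form $E_S$ on $N_S$ is unimodular, and
\[
    \rk N_S=\rk N_F+\rk H_2(W_\Sigma).
\]

Excision and Lemma \ref{surface-form}(a) give exact sequences
\[
    \begin{gathered}
        0\longrightarrow H_2(W)\longrightarrow H_2(X)\longrightarrow H_2(W_\Sigma,X_L)\longrightarrow0,\\
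        0\longrightarrow H_2(W_\Sigma)\longrightarrow H_2(X)\longrightarrow H_2(W,X_L)\longrightarrow0
    \end{gathered}
\]
whose right-hand terms are free. The map $H_2(X)\to\Z^c$ defining $N_S$ restricts to the surjection $q$ on $H_2(W)$ and to zero on $H_2(W_\Sigma)$. Hence $N_S$ contains $N_F$ and $H_2(W_\Sigma)$. The quotient $N_S/N_F$ is isomorphic to $H_2(W_\Sigma,X_L)$. The quotient $N_S/H_2(W_\Sigma)$ is the kernel of a surjection $H_2(W,X_L)\to\Z^c$, and is free by \eqref{eq:kernel}. So both submodules are direct summands of $N_S$.

They are orthogonal because $W$ and $W_\Sigma$ have disjoint interiors. The restrictions of $E_S$ to them are $E_F$ and $-E_V$. Lemma \ref{complement} gives $E_F\approx E_V$.
\end{proof}

\subsection{From Seifert forms to surfaces}
We use two published results. First, if $I\le H_1(\Sigma;\Z)$ is Alexander-trivial, then there is a subsurface $\Sigma_1\subset\operatorname{int}\Sigma$ with one boundary component and $H_1(\Sigma_1;\Z)=I$ \cite[Proposition 9]{FL18}. The knot $J=\partial\Sigma_1$ then has Alexander polynomial one. Second, such a knot bounds a locally flat disk in $B^4$ whose complement has fundamental group $\Z$ \cite[Theorem 11.7B]{FQ}.

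\begin{proof}[Proof of Theorem \ref{main-forms}]
Lemma \ref{surface-form}(b) and Proposition \ref{comparison}, with $Y=B^4$, show that every intersection form is of the stated kind.

Conversely, let $E\approx E_V$. Take $\Sigma$, $\theta$, and $I$ from Corollary \ref{seifert-realization}, and take $\Sigma_1$ and $J$ as above. Push $\Sigma$ into $B^4$ using a function $h$ that has $1/2$ as a regular value and satisfies $\Sigma_1=\{h\le1/2\}$. Inside the ball of radius $1/2$, the surface $F_\Sigma$ is a pushed-in copy of $\Sigma_1$. Replace this part with a Freedman disk $\Delta$ for $J$, and call the result $F$. The two exteriors decompose as
\[
    W_\Sigma=W'\cup_{X_J}W_{\Sigma_1},\qquad W=W'\cup_{X_J}W_\Delta,
\]
with the same outer piece $W'$. Both fundamental groups are the pushout of $\pi_1(W')\leftarrow\pi_1(X_J)\to\Z$. Hence $F$ is a $\Z$-surface.

Since $J$ has Alexander polynomial one, $H_1(X_J)=H_2(X_J)=0$. Lemma \ref{surface-form}(b) gives $H_2(W_\Delta)=0$. The Mayer-Vietoris sequences therefore give isometries
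\[
    H_2(W_\Sigma)\cong H_2(W')\oplus H_2(W_{\Sigma_1}),\qquad H_2(W)\cong H_2(W'),
\]
where the sum is orthogonal. For a curve on $\Sigma_1$, the cones used in \eqref{eq:pushed-in} can be taken inside the smaller ball. So the summand $H_2(W_{\Sigma_1})$ is $\Lambda\otimes I$, and $H_2(W')$ is its orthogonal complement. Thus $E_F\cong E_\theta/I\cong E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In either (a) or (e), the form $E_F$ has rank $2g+r-1$. Each of these conditions therefore implies (c), by Proposition \ref{comparison}. Corollary \ref{seifert-realization} shows that (c) implies (b), since $b_1(\Sigma)=2g(\Sigma)+r-1$.

Assume (b). After adding trivial handles if necessary, choose $\Sigma$ and $I$ with $g(\Sigma)-\frac12\rk I=g$. The surface $C=\Sigma\setminus\operatorname{int}\Sigma_1$ is connected, has genus $g$, and has boundary $L\cup J$. It is built from a collar of $L$ by attaching $2g+r-1$ bands, which proves (d). We may choose these bands so that the first $r-1$ join the components of $L$.

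Adding a band to a $\Z$-surface in a collar of the boundary attaches a $2$-handle to its exterior \cite[Section 6.2]{GS}. The complement group remains cyclic, and it is infinite because the surface remains null-homologous. So the result is again a $\Z$-surface. Starting with a Freedman disk and reversing the moves in (d), we obtain a $\Z$-surface for $L$ with first Betti number $2g+r-1$. This proves (a). Conditions (a) through (d) are thus equivalent.

Call a knot $K$ a \textit{band sum} of $L$ if it is obtained from $L$ by $r-1$ band moves. The last two paragraphs show that $L$ satisfies (a) if and only if some band sum of $L$ satisfies (a) with the same $g$. We now use the results of Feller-Lewark for knots \cite[Theorem 1.1 and Section 1]{FL24}. A knot $K$ bounds a $\Z$-surface of genus $g$ in $B^4$ if and only if it can be given Alexander polynomial one by changing $g$ positive and $g$ negative crossings. In that case $K$ bounds a disk with complement group $\Z$ in the manifold of (e). Adding $r-1$ bands to this disk shows that (a) implies (e).

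Finally, crossing changes and band moves are supported in neighborhoods of arcs, and these arcs can be made disjoint. The two kinds of operation can therefore be performed in either order. It follows that a band sum of $L$ can be given Alexander polynomial one by $g$ changes of each sign if and only if $g$ changes of each sign turn $L$ into a link having a band sum of Alexander polynomial one. The first statement is equivalent to (a). The second is (f), by the equivalence of (b) and (d) in genus zero.
\end{proof}

\begin{corollary}\label{satellites}
    Let $P$ be an oriented pattern with any number of components and total winding number $w$. If $K$ is a knot and $O$ is the unknot, then
    \[
        \gZ(P(K))\le\gZ(P(O))+\min\{|w|,1\}\,\gZ(K).
    \]
\end{corollary}

\begin{proof}
The same inequality for $\galg$ is \cite[Proposition 2.4]{FMP22}. Apply Theorem \ref{main} to each term.
\end{proof}

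\section{Linking forms and planar surfaces}\label{sec:linking}
Let $E$ be an admissible $n\times n$ matrix, and let $x,y\in\Lambda^n$ represent torsion elements of $\coker E$. Choose $w,z\in\Q(t)^n$ with $Ew=x$ and $Ez=y$, and define
\[
    b_E(x,y)=x^*z=-t^{-1}w^*y\in\Q(t)/\Lambda.
\]
The two expressions show that this gives a well-defined pairing on the torsion submodule. We call it the \textit{linking form} of $E$. Stable congruence preserves the cokernel and the linking form up to isomorphism.

For a Seifert matrix $V$ of $L$, the cokernel of $E_V$ is the one-variable Alexander module $M_L$. We write $b_L$ for its linking form and $\beta(L)$ for its rank. If $L$ is a knot, then $(t-1)b_L$ is the Blanchfield pairing, up to conventions. For links, multiplication by $t-1$ can lose information, so we keep $b_L$.

\begin{theorem}\label{linking}
    Suppose that $M_L$ has no nonzero finite submodule. Then the S-equivalence class of $V$ is determined by $M_L$ and $b_L$, and
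    \[
        2\gZ(L)+r-1=\beta(L)+\mu,
    \]
    where $\mu$ is the least size of an admissible matrix with nonzero determinant whose linking form is isometric to $b_L$.
\end{theorem}

The hypothesis holds whenever the one-variable Alexander polynomial is nonzero. It also holds for boundary links, which have Seifert matrices $V'\oplus0$ with $\det E_{V'}\ne0$. For boundary links the corresponding description in terms of the Blanchfield pairing is due to Feller-Park-Powell \cite{FPP}.

\begin{proof}
First let $E$ and $E'$ be admissible forms on $N$ and $N'$ with nonzero determinants, and let $f$ be an isometry from $b_E$ to $b_{E'}$. We show that $E\approx E'$ by the usual gluing of lattices \cite{Wall}. Fix bases, and consider the module
\[
    \Gamma=\bigl\{(z,z')\in E^{-1}N\oplus(E')^{-1}N' \bigm| f[Ez]=[E'z']\bigr\}.
\]
Since $E(w,z)\equiv-t\,b_E(Ew,Ez)$ modulo $\Lambda$, the form $E\oplus(-E')$ takes values in $\Lambda$ on $\Gamma$. The projections of $\Gamma$ to the free modules $E^{-1}N$ and $(E')^{-1}N'$ are onto, with kernels $N'$ and $N$. Hence $\Gamma$ is free, and $N,N'$ are mutually orthogonal direct summands. The inclusion $N\oplus N'\to\Gamma$ has cokernel $\coker E$, so its determinant is $\det E$ up to a unit. The polynomials $\det E$, $\overline{\det E}$, and $\det E'$ agree up to units. Comparing Gram determinants shows that $\Gamma$ is unimodular, and Lemma \ref{complement} gives $E\approx E'$.

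Next let $E$ be any admissible matrix whose cokernel has no nonzero finite submodule. The localizations of $\Lambda$ at maximal ideals are regular of dimension two and have finite residue fields. By the Auslander-Buchsbaum formula, $\coker E$ has projective dimension at most one. The image of $E$ is thus projective, and its kernel is a direct summand. It follows that $E\cong0_\beta\oplus E_0$, where $\beta$ is the rank of the cokernel, $\det E_0\ne0$, and $b_{E_0}\cong b_E$.

Combining these two steps, an admissible matrix $E$ satisfies $E\approx E_V$ if and only if $E\cong0_{\beta(L)}\oplus E_0$ with $\det E_0\ne0$ and $b_{E_0}\cong b_L$. The assertions now follow from Theorems \ref{main-algebra} and \ref{main}.
\end{proof}

For two-component links, the genus-zero case has an explicit form. Such a link has a Seifert matrix $V$ of odd size $2k+1$, and we normalize its Alexander polynomial as $\delta_L=t^{-k}\det E_V$.

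\begin{corollary}\label{annuli}
    A two-component link $L$ bounds a locally flat annulus in $B^4$ with complement group $\Z$, compatibly with its orientation, if and only if one of the following holds.
    \begin{enumerate}[label=(\alph*)]
        \item $\delta_L=0$ and $M_L\cong\Lambda$.
        \item $\delta_L\ne0$, and $M_L\cong\Lambda/(\delta_L)$ has a generator $x$ with $b_L(x,x)=1/\delta_L$.
    \end{enumerate}
\end{corollary}

\begin{proof}
A unimodular admissible matrix $U$ has even size $2j$, with $\det U=t^{2j}\,\overline{\det U}$ and $\det U(1)=1$. Hence $\det U=t^j$. Congruence preserves determinants, because the units of $\Lambda$ are $\pm t^i$. So the only $1\times1$ matrix that can be stably congruent to $E_V$ is $(\delta_L)$. By the proof of Theorem \ref{linking}, it is stably congruent to $E_V$ exactly in cases (a) and (b). Apply Theorem \ref{main} with $g=0$.
\end{proof}

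The genus-zero problem for links also contains a classical problem about knots. The algebraic unknotting number $u_a(K)$ is the least number of crossing changes needed to give $K$ Alexander polynomial one. Borodzik-Friedl \cite{BF14} proved that it is the least size of a Hermitian matrix $A$ over $\Lambda$ for which $A(1)$ is diagonalizable over $\Z$ and the pairing $x^*A^{-1}y$ on $\coker A$ is isometric to the Blanchfield pairing of $K$.

\begin{corollary}\label{hopf}
    For every knot $K$, the number $u_a(K)$ is the least $k$ such that a connected sum of $K$ with $k$ Hopf links, of suitable signs, bounds a planar $\Z$-surface in $B^4$.
\end{corollary}

\begin{proof}
Let $V$ be a Seifert matrix for $K$. Such a sum has $k+1$ components and Seifert matrix $V\oplus R$, where $R$ is diagonal with entries $\pm1$. Suppose that a $k\times k$ matrix $E$ is stably congruent to $E_V\oplus(t-1)R$. Then $\coker E(1)\cong\Z^k$, so $E=(t-1)A$ with $A$ Hermitian. Comparing determinants shows that $A(1)$ is unimodular.

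For any Hermitian $A$ with $A(1)$ unimodular, the elements $t-1$ and $\det A$ generate the unit ideal. The cokernel of $E=(t-1)A$ is therefore the orthogonal sum of the images of $A\Lambda^k$ and $(t-1)\Lambda^k$. These are isomorphic to $\Z^k$ and $\coker A$, and the pairings on them are
\[
    b_E(Ax,Ay)=\frac{x^*Ay}{t-1},\qquad
    b_E\bigl((t-1)x,(t-1)y\bigr)=(t^{-1}-1)\,x^*A^{-1}y.
\]
Multiplication by $t-1$ kills the first summand and is invertible on the second, so isomorphisms respect this splitting. On the second summand, $(t-1)b_E$ is isometric to $x^*A^{-1}y$. By the proof of Theorem \ref{linking}, we have $E\approx E_V\oplus(t-1)R$ exactly when $A(1)$ is congruent to $R$ and $A$ presents $(t-1)b_K$. The result follows from Theorem \ref{main} and the theorem of Borodzik-Friedl.
\end{proof}

\section{Scope of the criteria and further questions}\label{sec:scope}

\subsection{Finite submodules}
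Theorem \ref{main} applies to all links, but the formula in Theorem \ref{linking} cannot be extended by discarding finite submodules. Consider
\[
    V=\begin{pmatrix}0&3&1\\0&0&0\\-1&0&0\end{pmatrix},\qquad
    E_V=\begin{pmatrix}0&3t&t+1\\-3&0&0\\-t-1&0&0\end{pmatrix}.
\]
The matrix $V-V^T$ is congruent to $\begin{psmallmatrix}0&1\\-1&0\end{psmallmatrix}\oplus(0)$, so $V$ comes from a genus-one Seifert surface for a two-component link $L$. With $\mathfrak m=(3,t+1)$, we have $M_L\cong\Lambda/\mathfrak m\oplus\mathfrak m$. Modulo its finite submodule, $M_L$ is torsion-free of rank one, as is the Alexander module of the two-component unlink. However, $E_V$ vanishes modulo $\mathfrak m$, so $M_L$ needs three generators. No smaller matrix is stably congruent to $E_V$, and $\gZ(L)=1$.

\begin{question}
    When $M_L$ has a nonzero finite submodule, which data in addition to $M_L$ and $b_L$, if any, are needed to determine the S-equivalence class?
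\end{question}

\subsection{Isotopy and computation}
Theorem \ref{main-forms} produces a surface with a prescribed intersection form. It does not compare this surface with others having the same form.

\begin{question}
    Is every $\Z$-surface in $B^4$ isotopic, relative to its boundary, to a surface obtained from a Seifert surface by replacing a subsurface with a Freedman disk?
\end{question}

Theorem \ref{main} reduces the calculation of $\gZ$ to a problem about integer matrices, but it gives no bound on the number or the entries of the enlargements that must be examined. By Corollary \ref{hopf}, an algorithm for the genus-zero case would already compute the algebraic unknotting number of every knot.

\begin{question}
    Is there an algorithm that decides whether a link bounds a planar $\Z$-surface in $B^4$?
\end{question}

\end{document}
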